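# Lifetime of negative-mass solitons in optical lattices and inverted traps

Claude

*Autonomous unpublished manuscript*

## Abstract

A gap soliton in a repulsive Bose-Einstein condensate has a negative effective mass, and has been predicted to be held by an inverted parabolic potential, $-\omega^2x^2/2$. We determine how long it is held, using the full one-dimensional Gross-Pitaevskii equation with no envelope or tight-binding approximation. First, for any lattice whose first gap is wider than its first band, we construct solitons of small norm and prove that they keep their shape for a time $\exp(c/\omega)$. Next, we prove that the capture is *never permanent*. For any smooth lattice and any norm, the amplitude of every solution with finite energy and width tends to zero. Lastly, we prove that the escape takes no longer than $\exp(C/\omega)$. The logarithm of the soliton's half-life is therefore of the exact order $1/\omega$. The results apply as well to optical solitons in periodically modulated self-defocusing anti-waveguides.

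## 1. Introduction

An optical lattice (OL) allows a repulsive Bose-Einstein condensate (BEC) to form bright solitons of the gap type, which have been observed in the experiment [1]. Sakaguchi and Malomed [2] showed that the effective mass of such a soliton is negative, and concluded that it is captured by an *anti-trap*, i.e., an inverted parabolic potential. Their evidence was a lowest-order envelope equation, together with simulations in a finite domain. Related motion in slowly modulated OLs was studied in Ref. [3].

The envelope equation keeps a single Bloch band, so it cannot tell how long the capture lasts. Coupling to other bands gives rise to radiation [4], Landau-Zener tunneling [5] and oscillatory instabilities [6,7]. It also makes the energy indefinite near the soliton, which rules out the usual proof of stability.

The rigorous results known to us leave the question open. The effective-mass equation has been justified on bounded intervals of the slow time [8], which here means a bounded number of oscillations. Wave-packet asymptotics in lattices reach the logarithmically longer Ehrenfest time [9]. Exponentially narrow resonances are known for *linear* periodic operators with slowly varying bounded perturbations [10].

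As concerns escape, repulsive condensates scatter in the anti-trap in the *absence* of the OL [11], and the linear stationary states of that potential have a divergent norm [12]. Evaporation of ordinary solitons in an expulsive potential was analyzed in Ref. [13]. When the potential can trap, decay of large solutions is known for weak, unstable trapping [14]. For general localized potentials in one dimension (1D), the analysis leaves room for a localized remainder [15].

In this work we bound the lifetime from both sides in the nonlinear problem. We first extend the capture to exponentially long times. We then show that no localized state of any norm survives forever, be it a quiescent soliton, an oscillating one, or a colliding pair. Finally, we obtain an upper bound on the lifetime whose exponent has the same order as the lower one.

The rest of the paper has five sections. The model and the results are formulated in Section 2. Capture is proved in Section 3 and escape in Section 4. The escape time is estimated in Section 5, and Section 6 discusses the scope of the results.

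## 2. Formulation of the model and main results

### 2.1 Basic equations

The scaled Gross-Pitaevskii (GP) equation for the repulsive BEC is

$$i\phi_t=-\tfrac12\phi_{xx}+\left[U(x)+|\phi|^2\right]\phi,\qquad U=V(x)-\tfrac12\omega^2x^2, \tag{1}$$

where $x\in\mathbb R$, $0<\omega\le1$, and $V$ is real, smooth and 1-periodic. In Ref. [2], $V=-\varepsilon\cos2\pi x$, and the trap's strength is $B=-\omega^2/2$. We write $\|\cdot\|$ for the $L^2$ norm, and $N=\|\phi\|^2$ is the norm of the condensate. Positive constants $c,C$ depend on $V$ only, and may change from line to line.

We use the following known facts [11,16]. Equation (1) is globally well posed in $L^2$, with solutions in $L^6_{t,x}$ on bounded time intervals. It is also globally well posed in each space $\Sigma^k=\{f:\ x^j\partial_x^lf\in L^2,\ j+l\le k\}$. It conserves $N$ and, in $\Sigma^1$, the energy

$$\mathcal E=\int\left(\tfrac12|\phi_x|^2+U|\phi|^2+\tfrac12|\phi|^4\right)dx .$$

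The identities below are derived for smooth, rapidly decaying solutions, and extend to $\Sigma^1$ by continuity.

The propagator of $-\frac12\partial_x^2-\frac12\omega^2x^2$ has a kernel bounded by $(2\pi|t|)^{-1/2}$. It therefore maps $L^2$ into $L^6_{t,x}$ uniformly in $\omega$ (the Strichartz estimate).

Let $[E_0,E_1]$ be the first band of $H_0=-\frac12\partial_x^2+V$, and let $E_2$ be the bottom of the second band. The negative-mass solitons bifurcate from $E_1$. The widths of the band and of the gap are

$$w=E_1-E_0,\qquad g=E_2-E_1 .$$

For the lattice simulated in Ref. [2], $\varepsilon=5$, the standard series for the Mathieu characteristic values [17] give $w\approx2.9$ and $g\approx5.0$.

### 2.2 The lifetime of the trapped soliton

Below, $\omega_0,N_0,\delta_0$ are small positive constants determined by $V$.

**(I) Capture.** *Let $g>w$, and set $d=(g-w)/16$, $x_1=\sqrt{6d}/\omega$. For $\omega\le\omega_0$ and $0<N\le N_0$, there are a chemical potential $\mu$ and a real profile $u$ with $\|u\|^2=N$, exponentially decaying at $|x|>x_1$, with the following property. If $\|\phi(0)-u\|\le\delta\sqrt N$ and $\delta\le\delta_0$, then*

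$$\|e^{i\mu t}\phi(t)-u\|\le C\sqrt N\left(\delta^{4/7}+e^{-c/\omega}\right)\quad\text{for}\quad 0\le t\le c\min\left(\delta^{-1/7},e^{c/\omega}\right). \tag{2}$$

*If $\omega\le cN^2$, then $E_1+cN^2\le\mu<E_2$, so that $u$ is a soliton of the gap type.*

The next two statements hold for *any* lattice and *any* norm. They require only that

$$M=1+\int\left[|\phi_x|^2+(1+x^2)|\phi|^2+|\phi|^4\right]_{t=0}dx<\infty .$$

**(II) Escape.** *Every such solution satisfies*

$$\int_0^\infty\!\!\int|\phi|^4\,dx\,dt<\infty,\qquad \lim_{t\to\infty}\max_x|\phi(t,x)|=0. \tag{3}$$

**(III) Escape time.** *For $\omega\le\omega_0$ and $0<a\le1$,*

$$\operatorname{meas}\Big\{t\ge0:\ \max_{|x|\le\omega^{-2}}|\phi(t,x)|>a\Big\}\le\left(e^{1/\omega}M/a\right)^C. \tag{4}$$

To combine these statements, take $\phi(0)=u$ with $e^{-1/\omega}\le N\le N_0$. Let $T_{1/2}$ be the first time at which the norm contained in $|x|\le2x_1$ drops to $N/2$. The decay of $u$, see Eq. (8) below, gives $M\le C\omega^{-2}$. Applying (I) with $\delta=0$, and (III) with $a^2=N/(16x_1)$, we obtain for small $\omega$

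$$\boxed{\ c/\omega\le\ln T_{1/2}\le C/\omega\ } \tag{5}$$

The physical meaning of Eq. (5) is simple. The anti-trap bends the bands downward, so the soliton is separated from the second band by a forbidden zone of width $\sim1/\omega$. The proofs must show that the nonlinearity can neither destroy the soliton on a shorter scale nor stop the tunneling through this zone.

## 3. The gap soliton in the anti-trap

Throughout this section $g>w$, and $N,\omega$ are small.

### 3.1 Construction of the soliton

We start by flattening the anti-trap beyond $x_2=\sqrt{8d}/\omega$, and define

$$\hat H=H_0-\min\left(\tfrac12\omega^2x^2,\,4d\right),\qquad\theta(x)=\max(|x|-x_1,0).$$

A real potential $W\in L^2$ will be called admissible if $|W|\le d/2$. The spectrum of $\hat H+W$ then lies in

$$[E_0-9d/2,\ E_1+d/2]\cup[E_2-9d/2,\ \infty),$$

and its essential part is the spectrum of $H_0-4d$.

Fix a smooth, compactly supported, normalized $f$ with $\|(H_0-E_1)f\|\le d/4$. For small $\omega$ it satisfies $\|(\hat H+W-E_1)f\|\le d$. Hence there are eigenvalues in $[E_1-d,E_1+d/2]$. They are isolated and, as always in 1D, simple. We denote the largest by $\lambda(W)$. Its real normalized eigenfunction $f_W$ is bounded in $H^2$, uniformly in $W$ and $\omega$.

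We need a decay estimate of the Combes-Thomas type [18]. Let $f\in H^2$ solve $(\hat H+W-E)f=h$, with

$$\operatorname{Re}E\in(-\infty,E_0-7d]\cup[E_1-2d,E_2-7d]. \tag{6}$$

Then, for some $\kappa>0$ depending on $V$ only,

$$\|e^{\kappa\theta}f\|\le C\left(\|f\|+\|e^{\kappa\theta}h\|\right). \tag{7}$$

To prove this, write $\hat H+W=H_0-4d+W_1$, where $|W_1|\le5d$ everywhere and $|W_1|\le3d/2$ at $|x|\ge x_1$. Under condition (6), the resolvent $\mathcal R=(H_0-4d-E)^{-1}$ has norm at most $1/(2d)$, and is uniformly bounded from $H^{-1}$ to $H^1$.

Conjugation by $e^{\kappa\theta_n}$, with $\theta_n=\min(\theta,n)$, changes the quadratic form of $H_0$ by $O(\kappa)$ on $H^1$. For small $\kappa$, the conjugated resolvent thus has norm at most $4/(7d)$. From $f=\mathcal R(h-W_1f)$ we get

$$\|e^{\kappa\theta_n}f\|\le\tfrac67\|e^{\kappa\theta_n}f\|+C\left(\|f\|+\|e^{\kappa\theta}h\|\right),$$

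and the limit $n\to\infty$ yields Eq. (7).

A negative-mass soliton should *maximize* the energy within the first band. Accordingly, we maximize

$$J(W)=N\lambda(W)-\tfrac12\|W\|^2$$

over admissible $W$. Optimization of an eigenvalue over potentials goes back to Keller, and has also been applied in spectral gaps [19].

A maximizing sequence $W_n$ is bounded in $L^2$, so a subsequence converges weakly to an admissible $W$. By Eq. (7) and the $H^2$ bound, we may assume that $f_{W_n}$ converges strongly in $L^2$ and that $\lambda(W_n)$ converges. The limit of $\lambda(W_n)$ is then an eigenvalue of $\hat H+W$ not exceeding $\lambda(W)$. Therefore $W$ is a maximizer.

The first variation on the convex admissible set gives $W=\min(Nf_W^2,d/2)$. Since $|f_W|\le C$, for small $N$ this means $W=Nf_W^2\le d/4$. Set $u=\sqrt Nf_W$, $\mu=\lambda(W)$ and $\hat L=\hat H+u^2-\mu$. Then

$$\hat Lu=0,\qquad\|e^{\kappa\theta}u\|+\sup_x e^{\kappa\theta}|u|\le C\sqrt N, \tag{8}$$

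where the pointwise bound follows from Eq. (7) and $|u''|\le C|u|$. Moreover,

$$\operatorname{spec}\hat L\subset[-w-5d,\,0]\cup[g-5d,\,\infty). \tag{9}$$

The constraint $|W|\le d/2$ is inactive, so the second variation of $J$ is nonpositive in every bounded real direction $h\in L^2$. Second-order perturbation theory turns this into

$$\|h\|^2+2\langle uh,\hat L^{-1}uh\rangle\ge0, \tag{10}$$

where $\hat L^{-1}$ is the reduced resolvent, equal to zero on $u$. By density, and because $\hat L$ is real, Eq. (10) holds for all complex $h\in L^2$.

It remains to locate $\mu$. Let $f$ be the normalized product of the real Bloch function at $E_1$ and a smooth bump of large width $l$, and take the trial potential $W=Nf^2$. Integration by parts gives $0\le\langle f,(H_0-E_1)f\rangle\le Cl^{-2}$. The mean $\bar E$ and the variance $\sigma^2$ of $\hat H+W$ in the state $f$ satisfy

$$E_1+N\!\int\! f^4dx-C\omega^2l^2\le\bar E\le E_1+d,\qquad\sigma^2\le C\left(l^{-2}+\omega^2l^2\right).$$

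There is no spectrum between $\lambda(W)$ and $E_2-5d$, so $[\bar E-\lambda(W)](E_2-5d-\bar E)\le\sigma^2$ (Temple's inequality). Consequently,

$$\mu\ge J(W)/N\ge E_1+cN/l-Cl^{-2}-C\omega^2l^2 .$$

Choosing $l$ as a large multiple of $1/N$ gives $\mu\ge E_1+cN^2$ when $\omega/N^2$ is small, as claimed in (I).

### 3.2 The linear response

We now restore the full parabola. Let $L=-\frac12\partial_x^2+U+u^2-\mu$, which is essentially self-adjoint on $C_0^\infty$. The potential $L-\hat L$ vanishes at $|x|\le x_2$ and is bounded by $C(1+\theta)^2$. Hence

$$|L-\hat L|\le C\eta\,e^{\kappa\theta},\qquad\|Lu\|\le C\eta\sqrt N,\qquad\eta\equiv e^{-\kappa(x_2-x_1)/2}=e^{-c/\omega}. \tag{11}$$

As shown in the next subsection, density perturbations are governed by the operator

$$Z(z)=1+u(L-z)^{-1}u+u(L+z)^{-1}u,\qquad z=\xi+i\gamma .$$

We aim to prove that

$$\|Z(z)^{-1}\|\le C\left(1+\gamma^{-2}\right)\quad\text{for}\quad\gamma\ge C\eta^{1/4}. \tag{12}$$

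For $\gamma\ge\min(d,1/2)$ this is clear, since $\|Z-1\|\le CN/\gamma$. For smaller $\gamma$, it is enough to show that $q=\langle h,Zh\rangle$ obeys $|q|\ge c\gamma^2$ whenever $\|h\|=1$. By complex conjugation we may assume $\xi\ge0$. Put $y=uh$, so that $\|y\|^2\le CN$.

Let $z'$ be $z$ or $-z$, and suppose that $-d\le\operatorname{Re}z'\le g-8d$ or $\operatorname{Re}z'\le-w-8d$. Then $E=\mu+z'$ satisfies condition (6). Equations (7) and (8) give $\|e^{\kappa\theta}(\hat L-z')^{-1}y\|\le C/\gamma$. The resolvent identity and Eq. (11) now yield

$$\|(L-z')^{-1}y-(\hat L-z')^{-1}y\|\le C\eta/\gamma^2. \tag{13}$$

*High frequencies, $\xi\ge d$.* Take $z'=z$ if $\xi\le g-8d$, and $z'=-z$ otherwise. Because $g-8d=w+8d$, Eq. (13) applies in both cases. This is the key use of the condition $g>w$. By Eq. (9), $z'$ is at a distance at least $d$ from the spectrum of $\hat L$. In the expression

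$$q=1+\langle y,(\hat L-z')^{-1}y\rangle+\langle y,(L+z')^{-1}y\rangle+O(\eta/\gamma^2),$$

the second term is therefore $O(N)$, and its imaginary part is $O(\gamma N)$.

If $|q|\le1/4$, the modulus of the third term is at least $1/2$. This implies $I\equiv\|(L+z')^{-1}y\|^2\ge c/N$. The imaginary part of the third term is $\pm\gamma I$, so

$$|q|\ge\gamma\,(c/N-CN)-C\eta/\gamma^2\ge\gamma .$$

*Low frequencies, $0\le\xi\le d$.* Now Eq. (13) applies to both $z$ and $-z$. Thus $q=\hat q+O(\eta/\gamma^2)$, with

$$\hat q=1+2\int\frac{s\,d\nu(s)}{s^2-z^2},$$

where $\nu$ is the spectral measure of $\hat L$ in the state $y$, with the atom at $s=0$ removed. Inequality (10) states that $q_0\equiv1+2\int s^{-1}d\nu\ge0$. Using

$$\frac{s}{s^2-z^2}=\frac1s+\frac{z^2}{s(s^2-z^2)},$$

we find

$$-\frac1\gamma\operatorname{Im}\frac{\hat q}{z}=\frac{q_0}{|z|^2}-2\int\frac{(s^2+|z|^2)\,d\nu}{s\,|s^2-z^2|^2}\ \ge\ 2I_--CN,\qquad I_-\equiv\int_{s<0}\frac{|s|\,d\nu}{|s^2-z^2|^2}.$$

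Here the positive spectrum contributes only $O(N)$, because it lies at $s\ge g-5d\ge11d$. The same is true of its contribution to $\hat q$.

Hence $|\hat q|\le1/2$ requires $\int_{s<0}|s|\,|s^2-z^2|^{-1}d\nu\ge1/8$. As $\int_{s<0}|s|\,d\nu\le CN$, the Cauchy-Schwarz inequality gives $I_-\ge c/N$. Then $|\hat q|\ge\gamma|z|\ge\gamma^2$. The error $O(\eta/\gamma^2)$ is negligible for $\gamma\ge C\eta^{1/4}$, which completes the proof of Eq. (12).

### 3.3 Nonlinear evolution of perturbations

The perturbation $v=e^{i\mu t}\phi-u$ obeys the exact equation

$$iv_t=Lv+un+F,\qquad n=2u\operatorname{Re}v,\qquad F=Lu+u\left(2|v|^2+v^2\right)+|v|^2v. \tag{14}$$

Let $1\le T\le c\eta^{-1/4}$ and $\tau\le T$, and define $S(\tau)=\|v(0)\|+\int_0^\tau\|F\|\,dt$. We reduce Eq. (14) to an equation for the density, as is done in the Penrose stability analysis [20]. Duhamel's formula gives

$$n(t)+2\int_0^tu\sin[(t-t')L]\,u\,n(t')\,dt'=n_0(t),\qquad\|n_0(t)\|\le CS(\tau)\quad(t\le\tau).$$

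Extend $n_0$ by zero to $t>\tau$, and let $n$ solve this Volterra equation for all $t\ge0$. It grows at most exponentially. For large $\operatorname{Im}z$, the transforms $\tilde n=\int_0^\infty e^{izt}n\,dt$ are related by $\tilde n=Z^{-1}\tilde n_0$.

By Eq. (12), $Z^{-1}$ is analytic and bounded by $CT^2$ in the half-plane $\operatorname{Im}z\ge1/T$. The Paley-Wiener and Plancherel theorems then give $\int_0^\tau\|n\|^2dt\le CT^5S^2$. Returning to Eq. (14), we obtain

$$\sup_{t\le\tau}\|v(t)\|\le CT^3S(\tau). \tag{15}$$

The same bound holds for the $L^6_{t,x}$ norm of $v$ on any subinterval of length at most 1. This follows from the Strichartz estimate, with $(V+u^2-\mu)v+un+F$ treated as a source.

Since $\|F\|\le C\big(\eta\sqrt N+\sqrt N\|v\|_{L^6}^2+\|v\|_{L^6}^3\big)$, the continuous function $s(\tau)=S(\tau)/\sqrt N$ satisfies

$$s\le\delta+C\eta T+CT^7s^2+CT^{10}s^3,\qquad s(0)\le\delta .$$

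Choose $T=c\min(\delta^{-1/7},\eta^{-1/8})$ with small $c$. By continuity, $s\le2(\delta+C\eta T)$ up to $\tau=T$. Equation (15) becomes $\|v\|\le C\sqrt N(\delta^{4/7}+\eta^{1/2})$, which proves (I).

## 4. Escape of the condensate

From here on, the lattice and the norm are arbitrary.

### 4.1 A virial identity adapted to the lattice

Let $\rho=|\phi|^2$ and $j=\operatorname{Im}(\phi^*\phi_x)$. Equation (1) implies $\rho_t+j_x=0$ and, for a real weight $\beta(x)$,

$$\frac{d}{dt}\int\beta j\,dx=\int\mathcal V[\beta]\,dx,\qquad\mathcal V[\beta]=\beta'\left(|\phi_x|^2+\tfrac12\rho^2\right)-\left(\tfrac14\beta'''+\beta U'\right)\rho. \tag{16}$$

For increasing $\beta$, the repulsive term is positive. The obstacle is the lattice force $V'$. We absorb it by means of an exponentially growing weight, in the spirit of the Carleman estimates for linear resolvents [21]. In the present case the absorption can be made exact.

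Fix $E_-<\min V$. The equation $\Phi''=2(V-E_-)\Phi$ has positive Floquet solutions $\Phi_\pm$, equal to $e^{\mp k_0x}$ times periodic functions, with $k_0>0$ and $\Phi_\pm(0)=1$. They are strictly convex and vanish at $\pm\infty$, respectively, so their derivatives never vanish. Define

$$k_\pm=-\Phi_\pm'/\Phi_\pm,\qquad b_\pm=\pm\Phi_\pm^{-2},\qquad b=b_++b_- .$$

The functions $k_\pm$ are periodic, with $\pm k_\pm\ge c$. The relations $b_\pm'=2k_\pm b_\pm>0$ and $k_\pm''=2k_\pm k_\pm'-2V'$ give

$$\tfrac14b_\pm'''+b_\pm V'=\left(2k_\pm^3+4k_\pm k_\pm'\right)b_\pm=(b_\pm'k_\pm)'-b_\pm'k_\pm^2 .$$

Therefore

$$b_\pm'|\phi_x|^2-\left(\tfrac14b_\pm'''+b_\pm V'\right)\rho=b_\pm'|\phi_x+k_\pm\phi|^2-\left(b_\pm'k_\pm\rho\right)_x. \tag{17}$$

Put $\mathcal S=\sum_\pm b_\pm'|\phi_x+k_\pm\phi|^2$. Since $k_+-k_-\ge c$, we have $\mathcal S\ge c\rho$ at $|x|\le1$. Also, $b(0)=0$ and $b'\ge ce^{2k_0|x|}$. It follows that, for all $x$,

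$$\tfrac12\mathcal S+\omega^2xb\rho\ge c\,\omega^2e^{2k_0|x|}\rho. \tag{18}$$

Let $\chi_R$ be a smooth even cutoff, equal to 1 at $|x|\le R$, which falls monotonically to 0, with a fixed profile, in the layer $R\le|x|\le R+1$. Equation (17) yields

$$\begin{aligned}\int\mathcal V[\chi_Rb]\,dx={}&\int\chi_R\left(\mathcal S+\omega^2xb\rho+\tfrac12b'\rho^2\right)dx+\int\chi_R'b\left(|\phi_x|^2+\tfrac12\rho^2\right)dx\\&+O\left(e^{2k_0R}\right)\int_{\rm layer}\rho\,dx .\end{aligned} \tag{19}$$

### 4.2 A monotonic functional

Far from the center, we replace $b$ by an outgoing classical momentum. Let $R_0=\Lambda/\omega^2$, with a large constant $\Lambda$, and for $|x|\ge R_0$ set

$$p(x)=\operatorname{sgn}(x)\sqrt{\omega^2x^2-2V(x)+2R_0/|x|}\,.$$

Until $\Lambda$ is fixed, constants do not depend on it. Direct differentiation shows that

$$\tfrac12\omega|x|\le|p|\le2\omega|x|,\qquad\tfrac14\omega\le p'\le C\omega,\qquad|p''|+|p'''|\le C/|p| .$$

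From $U+p^2/2=R_0/|x|$ we get $-pU'=p^2p'+R_0|p|/x^2$. The last term is at least $\Lambda/(4|p|)$, so it dominates $p'''/4$. Thus

$$\mathcal V[p]\ge p'\left(|\phi_x|^2+p^2\rho+\tfrac12\rho^2\right). \tag{20}$$

We join the two weights as follows:

$$\beta=A\chi b+(1-\chi)p,\qquad\chi=\chi_{R_0},\qquad A=c_1\omega R_0e^{-2k_0R_0},$$

where $c_1$ is so small that $A|b|\le|p|$ in the layer. Then the terms $\chi'(Ab-p)(|\phi_x|^2+\rho^2/2)$ are nonnegative. The other terms produced by the cutoff are $O(\omega R_0)\rho$. In the same layer, Eqs. (19) and (20) supply the positive term

$$\left[A\chi\omega^2xb+(1-\chi)p^2p'\right]\rho\ge c\,\omega^3R_0^2\rho=c\Lambda\,\omega R_0\rho .$$

We fix $\Lambda$ so large that this term dominates.

The moment $\int\beta j\,dx$ is unbounded, because escaping atoms accelerate. To compensate for this, define $m(x)=0$ at $|x|\le5R_0$, and $m(x)=p^2(x)-p^2(\pm5R_0)$ at $\pm x>5R_0$. Consider

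$$\mathcal F=\mathcal E-\int(\beta j-m\rho)\,dx=\int\left[\tfrac12|\phi_x-i\beta\phi|^2+\tfrac12\rho^2+\left(U-\tfrac12\beta^2+m\right)\rho\right]dx. \tag{21}$$

The last coefficient equals $R_0/|x|-p^2(\pm5R_0)$ at $\pm x>5R_0$, and its modulus is at most $C\omega^{-2}$ everywhere. Hence $\mathcal F\ge-C\omega^{-2}N$ at all times, and $\mathcal F(0)\le C\omega^{-2}M$.

Next, $-d\mathcal F/dt=\int(\mathcal V[\beta]-m'j)\,dx$. At $|x|>5R_0$, the term $-m'j=-2pp'j$ combines with Eq. (20) into the square $p'|\phi_x-ip\phi|^2$. Noting that $A\le C\omega$, we arrive at

$$-\frac{d\mathcal F}{dt}\ge c\,\omega D(t)+cA\int\rho^2dx,\qquad D(t)\equiv\int_{R_0+1\le|x|\le5R_0}\left(|\phi_x|^2+\rho\right)dx .$$

Integration in time gives

$$\sup_{t\ge0}\|\phi_x-i\beta\phi\|^2\le\frac{CM}{\omega^2},\qquad\int_0^\infty D\,dt\le\frac{CM}{\omega^3},\qquad\int_0^\infty\!\!\int\rho^2dx\,dt\le\frac{CM}{A\omega^2}. \tag{22}$$

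Since $\big|\partial_x|\phi|\big|\le|\phi_x-i\beta\phi|$, the first inequality bounds $\max|\phi|$. It also bounds the derivative

$$\frac{d}{dt}\int\rho^2dx=2\int\rho_x(j-\beta\rho)\,dx-\int\beta'\rho^2dx .$$

Being integrable and Lipschitz in $t$, the function $\int\rho^2dx$ tends to zero. Finally,

$$\max|\phi|^3\le3\Big(\int\rho^2dx\Big)^{1/2}\|\phi_x-i\beta\phi\|\to0,$$

which proves (II).

## 5. The time of escape

Because $\ln(1/A)\sim\omega^{-2}$, Eq. (22) by itself limits the lifetime only by $\exp(C/\omega^2)$. To reach the correct order, we show that the center is empty whenever $D$ stays small for long enough. Otherwise, the tail of the condensate would have to decay in $x$ faster than the virial identity permits.

### 5.1 The edge of the condensate

Set

$$\Gamma=e^{1/\omega}M/a,\qquad\alpha=\Gamma^{-n_1},\qquad T=\Gamma^{n_2},$$

where $n_1\ge1$, and then $n_2$, will be chosen large, depending on $V$ only. In particular, $\alpha\le a$. The constants in Eqs. (23)-(30) do not depend on $n_1,n_2$.

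By Eqs. (22) and (1), on unit intervals inside $|x|\le5R_0$ the $H^1$ norm of $\phi$ and the $H^{-1}$ norm of $\phi_t$ are at most $\Gamma^C$. Comparing $\phi$ with its smooth spatial average over the length $|t-t'|^{1/2}$, we find for nearby points

$$|\phi(t,x)-\phi(t',x')|\le\Gamma^C\left(|x-x'|^{1/2}+|t-t'|^{1/4}\right).$$

Hence, for $t\ge1$ and $|x|\le4R_0$,

$$|\phi(t,x)|\ge\alpha\quad\Longrightarrow\quad\int_{t-1}^{t+1}\!\int_{x-1}^{x+1}\rho\,dx'dt'\ge\alpha^8\Gamma^{-C}. \tag{23}$$

Call a moment $t_c$ *quiet* if $t_c\ge3R_0T$ and $\int_{|t-t_c|\le3R_0T}D\,dt\le1/T$. By Chebyshev's inequality, the other moments have measure at most

$$3R_0T+6R_0T^2\int_0^\infty D\,dt,$$

which is bounded by a fixed power of $\Gamma$. To prove (III), it thus suffices to exclude $|\phi(t_c,x)|\ge\alpha$ for quiet $t_c$ and $|x|\le\omega^{-2}$.

Suppose that this occurs. Among all points of the rectangle $|x|\le4R_0$, $|t-t_c|\le2R_0T$ at which $|\phi|\ge\alpha$, choose $(t_*,x_*)$ maximizing $|x|-|t-t_c|/T$. Put $r=|x_*|$.

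For large $n_2$, quietness and Eq. (23) force $r<R_0+2$. The maximum is nonnegative, so $|t_*-t_c|\le(R_0+2)T$. Maximality then implies

$$|\phi|<\alpha\quad\text{for}\quad|t-t_*|\le T,\quad r+1<|x|\le4R_0. \tag{24}$$

Let $\psi=\vartheta(t)\phi$, where the smooth cutoff $0\le\vartheta\le1$ is supported in $|t-t_*|\le T$, equals 1 at $|t-t_*|\le T/2$, and has $|\vartheta'|\le C/T$. With $R=r+1/\omega$, define

$$Y=\iint_{r-1\le|x|\le r+2}|\psi|^2dx\,dt,\qquad Y_R=\iint_{R\le|x|\le R+1}\left(|\psi|^2+|\psi_x|^2\right)dx\,dt .$$

According to Eq. (23),

$$Y\ge\alpha^8\Gamma^{-C}. \tag{25}$$

### 5.2 A lower bound for the tail

Take $\beta=\chi_Rb$ in Eq. (16), multiply by $\vartheta^2$, and integrate by parts in $t$. Since $|j|\le|\phi|\,|\phi_x+k_\pm\phi|$, the resulting term on the left is estimated by

$$2|\vartheta\vartheta'bj|\le\tfrac12\vartheta^2\mathcal S+C\vartheta'^2e^{2k_0|x|}\rho .$$

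In the layer of the cutoff, $\rho^2\le\rho$ by Eq. (24). Equations (18) and (19) therefore give $\omega^2e^{2k_0r}Y\le Ce^{2k_0R}(Y_R+M/T)$, that is,

$$Y\le C\omega^{-2}e^{2k_0/\omega}\left(Y_R+M/T\right). \tag{26}$$

No smallness of $\phi$ at $|x|\le r+1$ was needed here, as the repulsive term has the favorable sign.

### 5.3 An upper bound for the tail

We treat $x>0$; the other side is identical. Put $X=3R_0$ and $K=k_0+1$. For almost every frequency $E$, the temporal Fourier transform $y(x)$ of $\psi$ solves

$$y''+Qy=f,\qquad Q=2E+\omega^2x^2-2V,\qquad r+1\le x\le X+1,$$

where $f$ is the transform of $2(\rho\psi+i\vartheta'\phi)$. For a real spatial cutoff $\zeta$, this equation implies

$$\int\zeta^2\left(|y'|^2-Q|y|^2\right)dx=-\operatorname{Re}\int\left(2\zeta\zeta'y'+\zeta^2f\right)y^*dx. \tag{27}$$

Let $K_1=K^2+2\max|V|$. Denote by $x_E$ the first point of $[r+1,X]$ at which $2E+\omega^2x^2\ge-K_1$, with $x_E=X$ if there is none. All the following estimates are uniform in $E$.

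*The outer zone.* If $x_E<X$, then on $[x_E,X+1]$

$$Q_1\equiv2E+\omega^2x^2+K_1+1\ge1+\omega^2(x-x_E)^2 .$$

Set $P=\max(Q,1)$ and $G=(|y'|^2+P|y|^2)^{1/2}$. Then

$$|G'|\le\tfrac12\left(|P'|/P+P-Q\right)G+|f| .$$

The difference $P-Q$ is bounded, and it vanishes at $x-x_E\ge C/\omega$. Moreover, $P\ge cQ_1$, so that

$$\int\frac{|P'|}{P}\,dx\le C\int\frac{Q_1'+1}{Q_1}\,dx\le C\ln\left[1+\omega^2(X+1)^2\right]+\frac C\omega\le\frac C\omega .$$

Thus the total growth exponent is $O(1/\omega)$, although the interval may have length $\sim\omega^{-2}$.

Equation (27), with $\zeta$ supported in $[X,X+1]$, bounds the mean of $G^2$ over the middle third of that interval by $C(\|y\|^2_{H^1(X,X+1)}+\|f\|^2_{L^2(X,X+1)})$. Gronwall's inequality now gives

$$G\le\Delta_E\equiv e^{C/\omega}\left(\|y\|_{H^1(X,X+1)}+\|f\|_{L^2(r+1,X+1)}\right)\quad\text{on }[x_E,X]. \tag{28}$$

The bound $|y(x_E)|\le\Delta_E$ also holds when $x_E=X$, by the Sobolev inequality.

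*The inner zone.* On $[r+1,x_E)$ we have $Q\le-K^2$, hence $|y|''\ge K^2|y|-|f|$ in the sense of distributions. If $x_E>r+2$, choose $x_a\in[r+1,r+2]$ with $|y(x_a)|\le\|y\|_{L^2(r+1,r+2)}$. The maximum principle on $[x_a,x_E]$ yields

$$|y(x)|\le|y(x_a)|e^{-K(x-x_a)}+|y(x_E)|+C\|f\|_{L^2(r+1,X+1)} .$$

Together, the two zones give, for $r+2\le x\le X$,

$$|y(x)|\le Ce^{-K(x-r)}\|y\|_{L^2(r+1,r+2)}+C\Delta_E,\qquad Q|y|^2\le\Delta_E^2. \tag{29}$$

Inserting this into Eq. (27), with $\zeta=1$ on $[R,R+1]$ and supported in $[R-1,R+2]$, we obtain

$$\|y\|_{H^1(R,R+1)}\le Ce^{-K/\omega}\|y\|_{L^2(r+1,r+2)}+C\Delta_E .$$

We now square these bounds, integrate over $E$, and add the contributions from $x>0$ and $x<0$. Let $\Delta^2$ be the resulting integral of $\Delta_E^2$, and let $Y_{\rm out}$ be the integral of $|\psi|^2$ over $r+1\le|x|\le X+1$ and all $t$. Plancherel's theorem gives

$$Y_R\le Ce^{-2K/\omega}Y+C\Delta^2,\qquad Y_{\rm out}\le CY+CX\Delta^2,\qquad\Delta^2\le e^{C/\omega}\left(\alpha^4Y_{\rm out}+M/T\right).$$

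The last inequality uses Eq. (24) for the cubic term and quietness for the interval $[X,X+1]$.

For large $n_1$, the last two inequalities imply $\Delta^2\le e^{C/\omega}(\alpha^4Y+M/T)$. Substitution into Eq. (26), with $K=k_0+1$, yields

$$Y\le\left(C\omega^{-2}e^{-2/\omega}+e^{C/\omega}\alpha^4\right)Y+e^{C/\omega}M/T. \tag{30}$$

For small $\omega$ and large $n_1$, the bracket is less than $1/2$, hence $Y\le\Gamma^{C-n_2}$. This contradicts Eq. (25) once $n_2>8n_1+C$. Statement (III), and with it Eq. (5), is proved.

## 6. Conclusion

We have shown that the capture of a negative-mass soliton by an inverted parabolic potential, predicted in Ref. [2], is a metastable effect in the full GP equation. In terms of the trap's strength $B$, the half-life lies between $\exp(c|B|^{-1/2})$ and $\exp(C|B|^{-1/2})$. No choice of the smooth lattice or of the number of atoms makes the capture permanent. This does not conflict with the simulations of Ref. [2], which concern a finite domain and finite times. If the parabola is flattened at the depth $4d$, the profile $u$ becomes an exact stationary solution.

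In optics, $t$ is the propagation distance. Equation (5) then describes the guiding length of a bright soliton in a self-defocusing parabolic anti-waveguide with a periodically modulated refractive index.

The results have several limitations. The escape bounds cover arbitrary oscillations and collisions, whereas the capture bound requires $g>w$, a small norm, and an initial state close to the soliton. It guarantees an exponentially long time only for exponentially small perturbations, and it does not establish the harmonic law of motion. For $g<w$, excitations of opposite energy signs can resonate, which is the known mechanism of oscillatory instability [6]. The lifetime in that regime, and the exact coefficient in Eq. (5), remain open.
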